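# MIMO Relaying Broadcast Channels With Direct Links and Quantized CSI Feedback: Capacity Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

*Abstract*—A base station (BS) with $M$ antennas serves $K$ users through an $N$-antenna relay, and the users also overhear the BS. Quantized channel state information (CSI) flows from the users to the relay, which can pass only $B$ bits per fading block to the BS. For $\max(M,K)\le N$, direct links no stronger than either hop, and user feedback of an explicit logarithmic size, we determine the capacity region to within a constant gap. The gap is independent of the SNRs, of $B$, and of the coherence time, and the converse covers all quantizers and all codes. For symmetric users the sum capacity is
$$\min\Big\{K\log P_2,\ M\log P_1,\ \frac{MK\log(P_1P_2/P_0)+B}{M+K-1}\Big\}+O(1),$$
where $P_1$, $P_2$ and $P_0$ are the first-hop, second-hop and direct-link SNRs. The last term is not a cut-set bound. It is attained by a scheme in which the relay cancels interference that it has not yet heard. We deduce a necessary and sufficient feedback law for bounded rate loss. At equal SNRs, the sum capacity formula is shown to hold for any number of users.

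## I. INTRODUCTION

Spatial multiplexing in a downlink depends on CSI at the transmitter, which usually arrives over a finite-rate feedback link. Jindal [2] showed that zero-forcing beamforming (ZFBF) keeps a bounded rate loss when the feedback grows linearly with the SNR in decibels. Xu, Dong, and Lu [1] extended this analysis to a two-hop downlink. For an amplify-and-forward relay with $M\ge N=K$, they proposed about $(M-1)\log P_2$ bits per stream from the relay to the BS and $(N-1)\log P_2$ bits from each user to the relay.

These conditions concern one scheme. They do not tell us what the network can achieve with a given feedback budget. The analysis in [1] also omits the direct links from the BS to the users. Without direct links, a decoding relay separates the two hops, and feedback to the BS is worth only a bounded number of bits. With them, the signal that feeds the relay interferes at every user, and the BS cannot steer it away without CSI. The relay has better CSI but learns that signal too late.

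Earlier work covers only parts of this problem. With perfect CSI, Kannan, Raja, and Viswanath [3] and Lim, Kim, and Kim [4] showed that the cut-set bound of a Gaussian broadcast relay network is tight to within a constant. Linear precoders for relaying broadcast channels with direct links are studied in [5]. For one hop with imperfect CSI, Davoodi and Jafar [6] found the degrees of freedom. The work closest to ours is that of Tian and Yener [7] (see also [8]). They showed that informed half-duplex relays give the $M\times K$ X channel with blind transmitters $MK/(M+K-1)$ degrees of freedom, using a number of relay antennas that grows with $K$. To our knowledge, the capacity of a relaying broadcast channel with direct links and finite-rate feedback has not been approximated before. Our contributions are as follows.

- We find the capacity region to within a constant gap (Theorem 3). Apart from the cut-set bounds, it has one constraint:
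$$\sum_{k=1}^K\Big[(M-1)R_k+\sum_{j=1}^KR_j-M\log\frac{P_1P_2}{P_0}\Big]^+\le B .\tag{1}$$
The users may have unequal SNRs. The converse (Theorem 2) holds even if the BS knows both hops perfectly and learns the direct links perfectly one block late.

- We find the feedback to the BS needed for bounded rate loss (Theorem 4). For $M\ge N=K$ and $P_1\ge P_2$, the necessary and sufficient number of bits per user is
$$B_1=\Big[(N-1)\log P_2-N\log\frac{P_1}{P_0}\Big]^+ +O(1).\tag{2}$$

- At equal SNRs we remove the condition $K\le N$ for the sum capacity (Theorem 5). A relay with only $M$ antennas then gives a blind BS exactly $MK/(M+K-1)$ degrees of freedom for every $K$.

Several ingredients are borrowed. Our scheme uses backward encoding as in [4], modulo precoding [9], and multiplexing over feedback states [10]. Telling a relay about future transmissions so that it can neutralize them appears in [11]. The new step is to mask a vector description of the interference with the affected user's own message, so that the description costs only a constant rate. The converse uses statistically equivalent receivers [12], [13] and conditions on the relay's past, as in [14]. It reaches arbitrary quantizers through a determinant inequality related to the logarithmic Hardy–Littlewood–Sobolev inequality [15]. Theorem 5 reproduces the alignment pattern of [16] by ergodic matching [17].

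Section II describes the system and Section III the scheme. Section IV bounds the throughput from both sides. Section V treats feedback control, and Section VI concludes.

## II. SYSTEM MODEL

The BS sends $\mathbf x\in\mathbb C^M$ and a full-duplex relay sends $\mathbf x_r\in\mathbb C^N$, each with average power at most one. The relay and user $k$ receive
$$\mathbf y_r=\sqrt{P_1}\,\mathbf H\mathbf x+\mathbf z_r,\qquad y_k=\sqrt{P_{0,k}}\,\mathbf d_k^H\mathbf x+\sqrt{P_{2,k}}\,\mathbf g_k^H\mathbf x_r+z_k.\tag{3}$$
All channel and noise entries are independent $\mathcal{CN}(0,1)$, and the noise is white. The channels are constant over blocks of $T\ge1$ uses and independent across blocks. We write $S_\ell$ for all channels in block $\ell$. Throughout, $M,N\ge2$ and
$$1\le P_{0,k}\le\min(P_1,P_{2,k}).\tag{4}$$

The users know all channels, and the relay knows $\mathbf H$. At the start of block $\ell$, user $k$ describes $(\mathbf d_k,\mathbf g_k)$ to the relay with $B_{2,k}$ bits. The relay then sends the BS an index $F_\ell$, which is any function of the CSI it has gathered so far. The logarithm of the number of possible indices, averaged over blocks, is at most $B$.

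The BS encodes independent messages $W_1,\dots,W_K$ using the indices received so far, and it may randomize. The relay's input depends on its CSI and its strictly past observations. Half-duplex relaying is a special case. Codewords span many blocks, and $\mathcal C$ denotes the closure of the set of achievable rate vectors.

Logarithms are binary, $[a]^+=\max(a,0)$, and
$$R_\Sigma=\sum_kR_k,\qquad \Lambda_k=\log\frac{P_1P_{2,k}}{P_{0,k}},\qquad \gamma=c\log(M+N+K),$$
where $c$ is a sufficiently large absolute constant. Terms written $O(1)$ depend only on $M,N,K$. Other $O(\cdot)$ terms have absolute implied constants. For real $\delta$, let $\mathcal R_\delta$ be the set of nonnegative rate vectors satisfying
$$R_k\le[\log P_{2,k}+\delta]^+\ \text{ for all }k,\qquad R_\Sigma\le M[\log P_1+\delta]^+,\tag{5}$$
$$\sum_k\big[(M-1)R_k+R_\Sigma-M(\Lambda_k+\delta)\big]^+\le B.\tag{6}$$

## III. PRECODING WITH QUANTIZED CSI FEEDBACK

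In this section $\max(M,K)\le N$. Fix a nonzero rate vector in $\mathcal R_{-\gamma}$ and discard the users with rate zero. All transmitted vectors will have norm at most one.

### A. Quantization of the Channels

User $k$ sends two indices. The first, from the codebook of Lemma 1 in Appendix A, gives a unit vector $\hat{\mathbf g}_k$ such that
$$\|\mathbf g_k-\tau_k\hat{\mathbf g}_k\|^2\le\frac{\|\mathbf g_k\|^2}{2P_{2,k}},\qquad \tau_k=\hat{\mathbf g}_k^H\mathbf g_k .\tag{7}$$
The second gives the quantization $\hat{\mathbf v}_k$ of $\mathbf d_k/\tau_k$ from Lemma 2, with $P=P_{0,k}$. This requires
$$B_{2,k}\ge(N-1)\log(8P_{2,k})+M\log(9P_{0,k}).\tag{8}$$

The relay uses ZFBF, $\mathbf x_r=\sum_k\mathbf f_ks_k$. Here $\mathbf f_k$ is a unit vector orthogonal to all $\hat{\mathbf g}_j$ with $j\ne k$, chosen as a function of those vectors only. With $a_k=\sqrt{P_{2,k}}\,\hat{\mathbf g}_k^H\mathbf f_k$, we can write
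$$y_k=\tau_k^*\big(\sqrt{P_{0,k}}\,\hat{\mathbf v}_k^H\mathbf x+a_ks_k\big)+\eta_k+z_k,\tag{9}$$
where $\eta_k$ collects the quantization errors. Since $|\tau_k|^2\ge\|\mathbf g_k\|^2/2$, Lemma 2 and (7) give
$$|\eta_k|\le3\sqrt M\,\zeta_k,\qquad \zeta_k=\frac{(\|\mathbf d_k\|+\|\mathbf g_k\|)^2}{\|\mathbf g_k\|}.\tag{10}$$

The relay quantizes the direction of $\hat{\mathbf v}_k$ to a unit vector $\mathbf e_k$, using Lemma 1 with
$$\beta_k=\big[(M-1)R_k+R_\Sigma-M(\Lambda_k-\gamma)\big]^+\tag{11}$$
bits. It feeds back $F=(\mathbf e_1,\dots,\mathbf e_K)$. By (6), this takes at most $B$ bits in every block.

### B. Precoding Design

By interleaving we may assume $T=1$. The BS needs to know in advance which value of $F$ each symbol will meet. To arrange this, label the $n$ positions of a codeword by values of $F$, in the proportions in which those values occur. A *frame* consists of $\lceil(1+\epsilon)n\rceil$ channel uses. In each use, all nodes serve the first unserved position whose label equals the current $F$, if there is one. With probability tending to one, every position is served.

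Set
$$\rho=\frac{80\cdot2^{R_\Sigma/M}}{P_1},\qquad \nu=\lceil\log N\rceil,\qquad u_k=R_k+\frac{R_\Sigma}M-\Lambda_k+\gamma-2\nu .\tag{12}$$
By (5), $\rho\le1$. By Lemma 3, the first hop has a code of rate $R_\Sigma+3M$ whose letters satisfy $\|\mathbf x\|^2\le\rho$.

*Describing the interference.* Consider one position, and expand $\mathbf x$ in an orthonormal basis whose first vector is $\mathbf e_k$. Quantize the real and imaginary parts of coordinate $m$ by cutting $[-\sqrt\rho,\sqrt\rho]$ into $2^{q_{k,m}}$ equal cells, where
$$q_{k,1}=\Big[\Big\lfloor\frac{u_k}2\Big\rfloor\Big]^+,\qquad q_{k,m}=\Big[\Big\lfloor\frac{u_k}2-\frac{\beta_k}{2(M-1)}\Big\rfloor\Big]^+\quad(m\ge2).\tag{13}$$
Let $\hat{\mathbf x}_k$ be the vector of cell midpoints.

*Masking the description.* For each real coordinate with $q_{k,m}>0$, read $q_{k,m}+\nu$ unused bits of user $k$'s message as an integer. Add this integer to the cell index, without modular reduction. The resulting sums specify $\hat{\mathbf x}_k+\mathbf p_k$, where the mask $\mathbf p_k$ depends only on user $k$'s message and on the label.

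*Encoding at the BS.* There are frames $i=0,\dots,J+1$ and messages $W_{k,1},\dots,W_{k,J}$ of $\lfloor nR_k\rfloor$ bits each. The messages $W_{k,0}$ and $W_{k,J+1}$ are fixed. The BS is silent in frame $J+1$ and computes its other codewords in reverse order. Suppose its codeword for frame $i$ has been chosen. It forms a packet $\Pi_i$ that contains, for every $k$,

- the masked descriptions of that codeword, with masks taken from $W_{k,i}$, and
- the bits of $W_{k,i}$ not used in masks.

Its codeword for frame $i-1$ is the first-hop encoding of $\Pi_i$.

*Processing at the relay.* Before frame $i$, the relay has decoded $\Pi_i$, so it knows every $\hat{\mathbf x}_k+\mathbf p_k$ for that frame. After frame $i$ it knows the BS codeword itself. It then subtracts $\hat{\mathbf x}_k$, obtains the masks, and recovers $W_{k,i}$.

In frame $i\ge1$, the relay encodes $W_{k,i-1}$ into letters $c_k$ on the torus $\mathbb C/\Delta\mathbb Z[\sqrt{-1}]$, where $\Delta=1/K$. It sends
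$$s_k=\Big[c_k-\frac{\sqrt{P_{0,k}}}{a_k}\hat{\mathbf v}_k^H(\hat{\mathbf x}_k+\mathbf p_k)\Big]\bmod\Delta,\tag{14}$$
represented in the square of side $\Delta$ centered at zero. If $a_k=0$, it sends $s_k=0$. Thus $\|\mathbf x_r\|\le1$.

*Decoding at the users.* User $k$ starts from the last frame. When it processes frame $i$, it already knows $W_{k,i}$, hence $\mathbf p_k$. By (9) and (14),
$$\frac{y_k/\tau_k^*+\sqrt{P_{0,k}}\,\hat{\mathbf v}_k^H\mathbf p_k}{a_k}\equiv c_k+\frac{w_k}{\tau_k^*a_k}\pmod\Delta,\tag{15}$$
$$w_k=\tau_k^*\sqrt{P_{0,k}}\,\hat{\mathbf v}_k^H(\mathbf x-\hat{\mathbf x}_k)+\eta_k+z_k .\tag{16}$$
From (15) it decodes $W_{k,i-1}$.

The masked bits are used twice. They describe the interference before it is sent, and they deliver data to the relay afterward.

## IV. THROUGHPUT ANALYSIS UNDER QUANTIZED CSI FEEDBACK

### A. An Achievable Rate Region

*Theorem 1:* If $\max(M,K)\le N$ and (8) holds, then $\mathcal R_{-\gamma}\subseteq\mathcal C$.

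*Proof:* See Appendix B. ∎

### B. Rate Upper Bound

All new information that reaches the relay must first leave the BS. A BS without CSI cannot keep more than a fraction $1-1/M$ of its strong signal dimensions away from a user, and the relay cannot cancel what it cannot predict. The next theorem quantifies this. It places no restriction on the relative sizes of $M$, $N$ and $K$.

*Theorem 2:* Let $\bar P_0=\max_kP_{0,k}$. Every achievable rate vector satisfies (5) with $\delta=\gamma$, and
$$\sum_k\Big[(M-1)R_k+R_\Sigma-M(\Lambda_k+\gamma)+[M-N]^+\log\frac{P_1}{\bar P_0}\Big]^+\le B.\tag{17}$$
This remains true if the relay knows all channels and the BS additionally knows all past channels and the current $\mathbf H,\mathbf g_1,\dots,\mathbf g_K$. The bounds (5) hold with any CSI.

*Proof:* Take a code of length $n=LT$ with vanishing error probability, and let $S=(S_1,\dots,S_L)$. For a vector with $m$ complex entries, $\bar h$ denotes its differential entropy minus $m\log\pi e$. Write $\kappa=\log(M+N+K)$.

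*Step 1: the bounds (5).* Let $p_t=\mathbb E[\|\mathbf x(t)\|^2+\|\mathbf x_r(t)\|^2\mid S]$. By (4), the conditional power of $y_k(t)$ is at most $P_{2,k}(1+\|\mathbf d_k\|^2+\|\mathbf g_k\|^2)(1+p_t)$. The inequalities of Fano and Jensen give
$$R_k+\mathcal I_k\le\log P_{2,k}+O(\kappa)+o(1),\qquad \mathcal I_k:=\tfrac1n\bar h(y_k^n\mid W_k,S)\ge0 .\tag{18}$$

Let $\tilde y_j=\sqrt{P_{0,j}}\,\mathbf d_j^H\mathbf x+z_j$. The relay's input is determined by $(\mathbf y_r^n,S)$, so all messages can be decoded from $(\mathbf y_r^n,\tilde y_1^n,\dots,\tilde y_K^n,S)$. These are the outputs of a channel with $M$ inputs. The Gaussian entropy bound and Jensen's inequality give $R_\Sigma\le M\log P_1+O(M\kappa)$.

*Step 2: the feedback budget.* Let $\Phi_\ell$ consist of $S_1,\dots,S_{\ell-1}$, of $F_1,\dots,F_\ell$, and of $\mathbf H,\mathbf g_1,\dots,\mathbf g_K$ in block $\ell$. This includes all the CSI available to the BS in that block. The direct channels of block $\ell$ are independent of each other and of the part of $\Phi_\ell$ other than $F_\ell$. Hence $\sum_kI(\mathbf d_k(\ell);\Phi_\ell)\le H(F_\ell)$, and
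$$\sum_kb_k\le B,\qquad b_k:=\frac1L\sum_\ell I(\mathbf d_k(\ell);\Phi_\ell).\tag{19}$$

*Step 3: virtual receivers.* Fix $k$. In block $\ell$, form an $M\times M$ matrix $\mathbf D_\ell$ with first column $\mathbf d_k(\ell)$. Draw its other columns independently from the conditional law of $\mathbf d_k(\ell)$ given $\Phi_\ell$. Put $\tilde S=(S,\mathbf D_1,\dots,\mathbf D_L)$, which is independent of the messages. For $t$ in block $\ell$, define
$$\mathbf o(t)=\sqrt{P_{0,k}}\,\mathbf D_\ell^H\mathbf x(t)+\mathbf z'(t),\qquad \mathbf m(t)=\sqrt{\bar P_0}\,\mathbf x(t)+\mathbf z''(t).$$
The first entry of $\mathbf z'$ is $z_k$, so $o_1=\tilde y_k$. All other new noise entries are independent $\mathcal{CN}(0,1)$. Let $U(t)=(\mathbf o(t),\mathbf m(t),\mathbf y_r(t))$ and
$$\phi_i(t)=\bar h\big(o_i(t)\mid U^{t-1},W_k,\tilde S\big).$$

Both $y_k^{t-1}$ and $\mathbf x_r(t)$ are functions of $(U^{t-1},S)$. Therefore
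$$n\mathcal I_k\ge\sum_t\phi_1(t).\tag{20}$$

We claim that $\phi_i(t)$ does not depend on $i$. The pair $(W_k,U^t)$ is a function of $(\Phi_\ell,\mathbf D_1,\dots,\mathbf D_\ell)$ and of variables independent of $\tilde S$. So $\tilde S$ may be replaced by $(\Phi_\ell,\mathbf D_1,\dots,\mathbf D_\ell)$ in the definition of $\phi_i(t)$. Given $\Phi_\ell$ and the earlier matrices, the columns of $\mathbf D_\ell$ are i.i.d., and $\mathbf x$ does not otherwise depend on them up to time $t$. Permuting these columns, together with the entries of $\mathbf z'$ in block $\ell$, leaves the joint law unchanged. This proves the claim.

*Step 4: the information sent to the other users.* Let $\tilde{\mathbf y}=(\tilde y_j)_{j\ne k}$. By Step 1, Fano's inequality, and the chain rule,
$$\begin{aligned}n(R_\Sigma-R_k)-o(n)&\le\bar h(U^n,\tilde{\mathbf y}^n\mid W_k,\tilde S)\\&\le\sum_t\Big[M\phi_1(t)+\bar h(\mathbf m\mid\mathbf o,\tilde S)+\bar h(\mathbf y_r\mid\mathbf m,\tilde S)+\bar h(\tilde{\mathbf y}\mid\mathbf m,\tilde S)\Big],\end{aligned}\tag{21}$$
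where the last three terms are evaluated at time $t$.

In each of these three terms, the noiseless part of the first vector is a known matrix $\mathbf C$ times the noiseless part of the second. Subtracting $\mathbf C$ times the second vector leaves only Gaussian noise. Each term is therefore at most $\mathbb E\log\det(\mathbf I+\mathbf C\mathbf C^H)$. Jensen's inequality gives
$$\bar h(\tilde{\mathbf y}\mid\mathbf m,\tilde S)\le M\log K,\qquad \bar h(\mathbf y_r\mid\mathbf m,\tilde S)\le\min(M,N)\log\frac{P_1}{\bar P_0}+O(M\kappa).$$
For the remaining term, put $\lambda=\bar P_0/P_{0,k}\ge1$. We have $\mathbb E[\mathbf D_\ell\mathbf D_\ell^H]=M\mathbf I$, and Lemma 4 in Appendix C bounds the determinant of $\mathbf D_\ell$. Thus
$$\begin{aligned}\bar h(\mathbf m\mid\mathbf o,\tilde S)&\le\mathbb E\log\det(\mathbf D_\ell\mathbf D_\ell^H+\lambda\mathbf I)-\mathbb E\log|\det\mathbf D_\ell|^2\\&\le M\log\lambda+I(\mathbf d_k(\ell);\Phi_\ell)+O(M\kappa).\end{aligned}$$

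Substituting these bounds and (20) into (21) yields
$$R_\Sigma-R_k\le M\mathcal I_k+M\log\frac{P_1}{P_{0,k}}-[M-N]^+\log\frac{P_1}{\bar P_0}+b_k+O(M\kappa)+o(1).$$
Eliminate $\mathcal I_k$ by (18). Then the $k$th term of (17) is at most $b_k+o(1)$, and (19) completes the proof. ∎

### C. Capacity Within a Constant Gap

*Theorem 3:* If $\max(M,K)\le N$ and (8) holds, then for all SNRs satisfying (4), all $B\ge0$, and all $T$,
$$\mathcal R_{-\gamma}\subseteq\mathcal C\subseteq\mathcal R_\gamma .\tag{22}$$
In particular, the scheme of Section III is within $2M\gamma$ bits per user of the capacity region. If $P_{0,k}=P_0$ and $P_{2,k}=P_2$ for all $k$, the sum capacity is
$$C_\Sigma=\min\Big\{K\log P_2,\ M\log P_1,\ \frac{MK\log(P_1P_2/P_0)+B}{M+K-1}\Big\}+O(1).\tag{23}$$

*Proof:* The inclusions are Theorems 1 and 2. Take a point of $\mathcal R_\gamma$ and replace each $R_k$ by $[R_k-2M\gamma]^+$. Either the result is zero, or $R_\Sigma$ has fallen by at least $2M\gamma$ and the result lies in $\mathcal R_{-\gamma}$. Removing the positive parts in (6) gives the upper bound in (23). Equal rates attain it to within $O(1)$. ∎

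For example, take $M=N=K=2$, $P_1=P_2=P$, $P_0=P^\alpha$, and $B=0$. Then
$$C_\Sigma=\min\{2,\tfrac43(2-\alpha)\}\log P+O(1).$$
Direct links with SNR up to $\sqrt P$ thus cost only a constant. Beyond that level, the cut-set bound $2\log P+O(1)$ is loose by an unbounded amount. By comparison, decode-and-forward with the direct signal treated as noise gives $(2-\alpha)\log P+O(1)$ under the best BS power.

## V. FEEDBACK QUALITY CONTROL FOR TWO-HOP CHANNELS

### A. Feedback Needed for Bounded Rate Loss

We return to the dimensions $M\ge N=K$ of [1], with symmetric users and $B=NB_1$. Let $\Delta R$ be the sum capacity with perfect CSI at all nodes minus the sum capacity with quantized feedback. Put $P_{\min}=\min(P_1,P_2)$ and $P_{\max}=\max(P_1,P_2)$.

*Theorem 4:* Suppose that $M=N$, or that $M>N$ and $P_1\ge P_2$. Let each user send at least $(N-1)\log(8P_2)+N\log(9P_0)$ bits, and define
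$$B_1^\star=\Big[(N-1)\log P_{\min}-N\log\frac{P_{\max}}{P_0}\Big]^+ .\tag{24}$$
Then
$$\frac{N[B_1^\star-B_1]^+}{M+N-1}-O(1)\le\Delta R\le\frac{N[B_1^\star-B_1]^+}{2N-1}+O(1).\tag{25}$$
Hence the rate loss is bounded if and only if $B_1\ge B_1^\star-O(1)$.

*Proof:* By (5), and by Theorem 3 applied to $N$ of the BS antennas, the perfect-CSI sum capacity is $N\log P_{\min}+O(1)$. Subtracting (23), with $N$ in place of $M$, gives the right side of (25). If $M=N$, it gives the left side as well. If $M>N$, then (17) implies
$$(M+N-1)R_\Sigma\le N\Big(M\log P_2+N\log\frac{P_1}{P_0}+B_1\Big)+O(1).$$
Subtracting the resulting bound on $R_\Sigma$ from $N\log P_2$, and using $\Delta R\ge0$, gives the left side. ∎

Three consequences follow.

- If the direct links are at the noise level, $P_0=1$, then $B_1^\star=0$. Feedback to the BS is required because of the direct links, and it should describe them rather than $\mathbf H$.

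- Suppose the direct links lie a fixed number of decibels below the first hop, and $P_0\le P_2\le P_1$. Then $B_1^\star=(N-1)\log P_2+O(1)$. Growth of $B_1$ with the *relay* power, which [1] found sufficient for one scheme without direct links, is then necessary for every scheme.

- For $P_1\ge P_2$, the term $(N-1)\log P_2$ in the user feedback $B_2$ is also necessary. To see this, merge the BS and relay into one transmitter with $M+N$ antennas that receives $NB_2$ bits. Theorem 2, with $M+N$ antennas at both the BS and a silent relay and with all SNRs equal to $2P_2$, gives
$$(M+2N-1)R_\Sigma\le N(M+N)\log P_2+NB_2+O(1).$$
Bounded loss therefore forces $B_2\ge(N-1)\log P_2-O(1)$. We do not claim that the additional term $N\log P_0$ is minimal.

### B. An Arbitrary Number of Users

When $K>N$, the relay cannot apply ZFBF to all users. At equal SNRs, the upper bound on the sum rate is nevertheless tight.

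*Theorem 5:* Let $M\le N$, let all SNRs equal $P$, and assume (8). For every $K$,
$$C_\Sigma=\min\Big\{\min(M,K)\log P,\ \frac{MK\log P+B}{M+K-1}\Big\}+O(1).\tag{26}$$
For $B=0$ and $K>N$, a half-duplex relay suffices.

*Proof:* See Appendix D. ∎

So, as the number of users grows, a relay of fixed size recovers almost all $M$ degrees of freedom without any feedback to the BS.

## VI. CONCLUSION

We have characterized, to within a constant gap, the capacity region of a MIMO relaying broadcast channel with direct links as a function of the feedback that reaches the BS. The cost of limited CSI at the BS is captured by the single constraint (6), which also yields the feedback law for bounded rate loss. The full region remains open when $M>N$, when $K>N$, when a direct link is stronger than one of the hops, and when the user feedback is below (8).

## APPENDIX A
## SOME PRELIMINARIES

*Lemma 1:* For $m\ge2$ and $\beta\ge0$, there is a set of at most $2^\beta$ unit vectors in $\mathbb C^m$ such that every nonzero vector makes an angle $\theta$ with one of them satisfying $\sin^2\theta\le4\cdot2^{-\beta/(m-1)}$.

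*Proof:* The sine of the angle is a metric on lines, and a ball of radius $r\le1$ has uniform measure $r^{2(m-1)}$. Put $r=2^{-\beta/(2(m-1))}$, and take a maximal set with pairwise distances greater than $2r$. The balls of radius $r$ around its points are disjoint, and those of radius $2r$ cover. ∎

*Lemma 2:* For $P\ge1$, there is a quantizer on $\mathbb C^M$ with at most $(9P)^M$ values such that
$$\|\hat{\mathbf v}\|\le\|\mathbf v\|,\qquad\|\mathbf v-\hat{\mathbf v}\|\le\sqrt{2M/P}\,(1+\|\mathbf v\|)^2.$$

*Proof:* Round each real coordinate of $\mathbf w=\mathbf v/(1+\|\mathbf v\|)$ toward zero to a multiple of $P^{-1/2}$. Each coordinate has at most $3\sqrt P$ possible values. Then apply the inverse map $\mathbf w\mapsto\mathbf w/(1-\|\mathbf w\|)$. On the ball of radius $\|\mathbf w\|$, its Lipschitz constant is $(1+\|\mathbf v\|)^2$. ∎

*Lemma 3:* If $M\le N$, the first hop supports every rate below $M\log(\rho P_1/5)$, with letters satisfying $\|\mathbf x\|^2\le\rho$, no CSI at the BS, and vanishing maximal error probability.

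*Proof:* Take $\mathbf x$ uniform on that ball, so that $h(\mathbf x)=\log(\pi^M\rho^M/M!)$. The zero-forcing estimate of $\mathbf x$ has error covariance $(P_1\mathbf H^H\mathbf H)^{-1}$. Hence
$$I(\mathbf x;\mathbf y_r\mid\mathbf H)\ge M\log(\rho P_1/e)-\log M!+\mathbb E\log\det\mathbf H^H\mathbf H .$$
With $\psi$ the digamma function, $\mathbb E\ln\det\mathbf H^H\mathbf H=\sum_{j=0}^{M-1}\psi(N-j)$ [18]. This is at least $\ln M!-0.58M$, because $\psi(j)\ge\ln j-0.58$ for $j\ge1$. Finally, $e^{1.58}<5$. The coding theorem and expurgation finish the proof. ∎

## APPENDIX B
## PROOF OF THEOREM 1

We check that the masks and packets fit, bound the residual interference, and analyze the decoder.

*The masks fit in the message.* Each position uses
$$r_k=\sum_{m:\,q_{k,m}>0}2(q_{k,m}+\nu)$$
bits of user $k$'s message. If $q_{k,2}>0$, then (11)–(13) give
$$r_k\le M(u_k+2\nu)-\beta_k\le R_k.$$
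If only $q_{k,1}$ is positive, then (5) and (4) give
$$r_k\le u_k+2\nu\le R_k+\log P_1-\Lambda_k\le R_k.$$
Otherwise $r_k=0$.

*The packets fit in the first hop.* A masked index takes fewer than $2^{q_{k,m}+\nu}(1+1/N)$ values. There are at most $2MK$ such indices per position. The packet rate is therefore at most
$$R_\Sigma+2MK\log(1+1/N)\le R_\Sigma+3M.$$
This is below $M\log(\rho P_1/5)=R_\Sigma+4M$. Since $\mathbf H$ is independent of the labels, Lemma 3 applies.

By induction over the frames and a union bound, it remains to analyze one user's decision in one frame, assuming that the relay and this user's earlier decisions are correct.

*The residual interference.* The vector $\tau_k\hat{\mathbf v}_k$ has norm at most $\|\mathbf d_k\|$. Its component orthogonal to $\mathbf e_k$ has norm at most $2\cdot2^{-\beta_k/(2(M-1))}\|\mathbf d_k\|$. Coordinate $m$ of $\mathbf x-\hat{\mathbf x}_k$ has modulus at most $\sqrt{2\rho}\,2^{-q_{k,m}}$. By (13), the first term of (16) therefore has modulus at most
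$$\|\mathbf d_k\|\sqrt{2\rho P_{0,k}2^{-u_k}}\,\big(2+4\sqrt{M-1}\big)\le\|\mathbf d_k\|\sqrt{40M\rho P_{0,k}2^{-u_k}} .$$
Put $\theta_k=P_{2,k}2^{-R_k-\gamma}$, which is at least one by (5). From (12),
$$\rho P_{0,k}2^{-u_k}=80\cdot4^\nu\theta_k\le320N^2\theta_k.$$
Together with (10), this gives, for all transmitted codewords,
$$|w_k|\le\xi+|z_k|,\qquad \xi=120N^{3/2}\sqrt{\theta_k}\,\zeta_k .\tag{27}$$

*The decoder.* Draw the letters $c_k$ independently and uniformly on the torus, with a new codebook for each user and frame. Define
$$\sigma^2=2\xi^2+2,\qquad \mu=\frac{\Delta^2|\tau_ka_k|^2}{\pi e\sigma^2}.$$
Both are functions of the channels, which the user knows.

At a position with $\mu\le1$, give every candidate letter the score one. At a position with $\mu>1$, consider the density of $\mathcal{CN}(0,\sigma^2/|\tau_ka_k|^2)$ wrapped onto the torus. The score is $\Delta^2$ times this density, evaluated at the observation (15) minus the candidate letter. The decoder looks for a unique codeword whose product of scores exceeds $2^{n(R_k+1)}$.

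An incorrect codeword is independent of the observations, so its product of scores has mean one. By Markov's inequality, the probability that any incorrect codeword passes is at most $2^{-n}$.

For the correct codeword, (27) shows that the logarithm of each score is at least
$$\mathbb 1\{\mu>1\}\Big[\log\mu+\Big(1-\frac{2\xi^2+2|z_k|^2}{\sigma^2}\Big)\log e\Big].$$
This expression depends only on the channels and noise at that position. Apply the law of large numbers to each label separately. Since the labels occur in their natural proportions, the average over the frame converges to $\mathbb E[\log\mu]^+$.

By (7) and $\|\mathbf g_k\|\le\sigma$,
$$P_{2,k}|\mathbf g_k^H\mathbf f_k|^2\le2\big(|\tau_ka_k|^2+\sigma^2\big).$$
Also, $[\log(bx)]^+\ge\log(b(1+x)/2)$ for $0<b\le1$ and $x\ge0$. Hence
$$[\log\mu]^+\ge\log\frac{P_{2,k}|\mathbf g_k^H\mathbf f_k|^2}{4\pi eK^2\sigma^2}.$$
The beamformer $\mathbf f_k$ is independent of $\mathbf g_k$, so $\mathbf g_k^H\mathbf f_k\sim\mathcal{CN}(0,1)$. Jensen's inequality and $\mathbb E\|\mathbf g_k\|^{-2}\le1$ give $\mathbb E\log\sigma^2\le\log\theta_k+O(\log N)$. Therefore
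$$\mathbb E[\log\mu]^+\ge R_k+\gamma-O(\log N)>R_k+1$$
for a sufficiently large $c$. The correct codeword passes with probability tending to one.

Letting $n\to\infty$ gives the rates $R_kJ/((J+2)(1+\epsilon))$. Now let $J\to\infty$ and $\epsilon\to0$. ∎

## APPENDIX C
## A DETERMINANT INEQUALITY FOR THE PROOF OF THEOREM 2

*Lemma 4:* Let $\mathbf d\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ with $M\ge2$, and let $\Phi$ satisfy $I(\mathbf d;\Phi)<\infty$. Given $\Phi$, let the columns $\mathbf d_1,\dots,\mathbf d_M$ of $\mathbf D$ be independent draws from the conditional law of $\mathbf d$. Then
$$\mathbb E\log|\det\mathbf D|^2\ge-I(\mathbf d;\Phi)-O(M\log M).$$

*Proof:* We work in nats. By convexity, the law of $\mathbf D$ has relative entropy at most $MI(\mathbf d;\Phi)$ with respect to the standard Gaussian law. Under the Gaussian law, $|\det\mathbf D|^{-1}$ is integrable. The Donsker–Varadhan inequality and Hadamard's inequality now show that $\ln|\det\mathbf D|$ is integrable.

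Let $\mathbf d_0$ be one more conditionally independent draw, and put $\mathbf c=\mathbf D^{-1}\mathbf d_0$. Then
$$M\ln\pi e-I(\mathbf d;\Phi)=h(\mathbf d_0\mid\mathbf D,\Phi)=h(\mathbf c\mid\mathbf D,\Phi)+\mathbb E\ln|\det\mathbf D|^2.$$
It suffices to show that $h(\mathbf c\mid\mathbf D,\Phi)\le O(M\ln M)$.

Write $l_i=\ln|c_i|^2$. By Cramer's rule, $c_i$ is a ratio of two identically distributed determinants, so $\mathbb El_i=0$. Let $j^*$ be an index maximizing $l_i$, and let $\epsilon=1/(2M)$. On $\mathbb C$, define the densities
$$\varphi(w)=\frac{\epsilon}{2\pi|w|^2}\,e^{-\epsilon|\ln|w|^2|},\qquad \chi(w)=\frac{e^{-|w|^2/M}}{\pi M}.$$
For each $j$, the function
$$Q_j(\mathbf c)=\|\mathbf d_j\|^2\,\chi\Big(\frac{\mathbf d_j^H\mathbf D\mathbf c}{\|\mathbf d_j\|}\Big)\prod_{i\ne j}\varphi(c_i)$$
is a density on $\mathbb C^M$, as one sees by integrating first over $c_j$. Apply Gibbs' inequality to the mixture $\frac1M\sum_jQ_j\ge\frac1MQ_{j^*}$. Since $\mathbb E\|\mathbf d_0\|^2=M$, we obtain
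$$h(\mathbf c\mid\mathbf D,\Phi)\le\mathbb E\sum_{i\ne j^*}(l_i+\epsilon|l_i|)-\mathbb E\ln\|\mathbf d_{j^*}\|^2+O(M\ln M).\tag{28}$$

The second term on the right is at most $\ln\mathbb E\sum_j\|\mathbf d_j\|^{-2}\le\ln2$. For the first term, $\mathbb El_i=0$ implies
$$\mathbb E\sum_{i\ne j^*}l_i=-\mathbb El_{j^*},\qquad \epsilon\sum_i\mathbb E|l_i|=2\epsilon\sum_i\mathbb E[l_i]^+\le\mathbb E[l_{j^*}]^+.$$
So the first term is at most $\mathbb E[-l_{j^*}]^+$. Finally, $\|\mathbf d_0\|\le|c_{j^*}|\sum_{i\ge1}\|\mathbf d_i\|$, which gives
$$\mathbb E[-l_{j^*}]^+\le\ln\Big(1+\mathbb E\Big(\sum_{i\ge1}\|\mathbf d_i\|\Big)^2\Big)+\ln\big(1+\mathbb E\|\mathbf d_0\|^{-2}\big)\le\ln(1+M^3)+\ln2 .$$
Substitution into (28) proves the lemma. ∎

## APPENDIX D
## PROOF OF THEOREM 5

The converse follows from Theorem 2, and the case $K\le N$ is Theorem 3. Let $K>N$. By Theorem 3, serving $M$ users with $B=M(M-1)\log P$ achieves $M\log P-O(1)$. The expression (26) is affine between $B=0$ and this point. By time sharing, it suffices to treat $B=0$.

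Assume $T=1$ by interleaving, and let the relay transmit on $M$ antennas. Each user quantizes the directions of $\mathbf d_k$ and $\mathbf g_k\in\mathbb C^M$ with one quantizer $\mathsf q$ from Lemma 1, for which $\sin^2\theta\le1/(2P)$. This fits within (8).

*BS stages.* Stage $j=1,\dots,K$ has $n$ channel uses. The BS sends a codeword for user $j$, with letters $\mathbf x_j$ drawn uniformly from the unit ball. The relay is silent and decodes, which is possible at rate $M\log P-O(1)$ by the proof of Lemma 3. Tag each position of this stage by $(\mathsf q(\mathbf d_k))_{k\ne j}$.

*Relay stages.* There are $M-1$ further stages, each with $\lceil(1+\epsilon)n\rceil$ uses, during which the BS is silent. In each use and for each $j$, the relay selects a position of stage $j$. It takes the first one that has tag $(\mathsf q(\mathbf g_k))_{k\ne j}$ and has not yet been selected in the current relay stage. It sends $\frac1K\sum_j\mathbf x_j$ over the selected letters, omitting $j$ if no position is available. The tags in the two kinds of stage have the same law. With probability tending to one, every position is therefore selected exactly once in each relay stage.

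*Cancellation.* Consider user $k$ during a relay use, with current channel $\mathbf g$. For each selected letter $\mathbf x_j$ with $j\ne k$, the user has already observed $\sqrt P\,\mathbf d_{(j)}^H\mathbf x_j+z_{(j)}$, and $\mathsf q(\mathbf d_{(j)})=\mathsf q(\mathbf g)=:\mathbf e$. It subtracts this observation multiplied by $\mathbf g^H\mathbf e/(K\mathbf d_{(j)}^H\mathbf e)$. What remains is $\frac{\sqrt P}K\mathbf g^H\mathbf x_k+w$, where
$$|w|\le|z|+\frac{2\|\mathbf g\|}K\sum_{j\ne k}\Big(1+\frac{|z_{(j)}|}{\|\mathbf d_{(j)}\|}\Big).$$

The selection depends only on channel directions, which are independent of the norms and noises. Given the directions, the right sides are independent across the uses of one relay stage. They are dominated by one distribution with a finite second moment, since $M\ge2$. Thus the empirical mean of $|w|^2$ is $O(1)$ with probability tending to one.

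*Decoding.* For each of its own letters, user $k$ now has $M$ observations, $\mathbf y=\mathbf A\mathbf x_k+\mathbf w$. One row of $\mathbf A$ is $\sqrt P\,\mathbf d_k^H$, and the others have the form $\frac{\sqrt P}K\mathbf g_k^H$. The selection of positions from stage $k$ depends only on the other users' channels. Hence the matrices $\mathbf A$ are i.i.d. with independent Gaussian rows, and $\mathbb E\log|\det\mathbf A|^2=M\log P-O(1)$.

Use the threshold decoder of Appendix B with the score
$$V\pi^{-M}|\det\mathbf A|^2e^{-\|\mathbf y-\mathbf A\mathbf x\|^2},$$
where $V$ is the volume of the unit ball. For an independent uniform letter $\mathbf x$, this score has mean at most one. For the correct codeword, its average logarithm is at least $M\log P-O(1)$ with probability tending to one.

Each of the $K$ users thus decodes $n(M\log P-O(1))$ bits in about $n(K+(M-1)(1+\epsilon))$ channel uses. Letting $\epsilon\to0$ gives (26) for $B=0$. ∎
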